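# Almost everywhere equidistribution for compositions of inner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Nicolau characterised, in terms of the derivatives at the origin, the forward compositions of inner functions whose time averages converge in $L^2$. We solve the corresponding almost everywhere problem for continuous observables. We determine exactly which sequences of derivatives force almost every boundary orbit to be equidistributed. For positive derivatives, and more generally for derivatives in a Stolz angle, a simpler criterion decides the question for each individual system, and it is strictly stronger than mean ergodicity. For general derivatives we show that no criterion of this individual kind exists. We also obtain a necessary and sufficient condition for inner functions that need not fix the origin.

## 1. Introduction

Let $m$ be normalised Lebesgue measure on $\mathbb T=\partial\mathbb D$. A *realisation* of a sequence $(a_n)_{n\ge1}\subset\overline{\mathbb D}$ is a sequence of inner functions with $g_n(0)=0$ and $g_n'(0)=a_n$. Put $G_0(z)=z$ and $G_n=g_n\circ\cdots\circ g_1$. We use the same letters for the boundary maps, which preserve $m$ by Löwner's lemma. Exponents always denote ordinary powers. Write
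$$\mu_n=1-|a_n|,\qquad t_n=\mu_1+\dots+\mu_n,\qquad a_{j,n}=a_{j+1}\cdots a_n,\qquad S_N=\sum_{n=1}^NG_n^\ell .$$
Throughout, $\ell\ge1$ is an integer and $0<\varepsilon<1$.

Following Berend and Bergelson [BB], a realisation is *ergodic* if $\frac1N\sum_{n\le N}f\circ G_n\to\int f\,dm$ in $L^2$ for all $f\in L^2$. It is *mixing* if every subsequence of $(G_n)$ is ergodic.

We call it *a.e. equidistributed* if the orbit $(G_n(\xi))$ is equidistributed in $\mathbb T$ for almost every $\xi$. Equivalently, the above averages converge to $\int f\,dm$ almost everywhere for every continuous $f$. By Weyl's criterion, this means that $S_N/N\to0$ a.e. for every $\ell$. It implies ergodicity.

### Known results

Ferreira and Nicolau [FN, Lemma 3.2] showed that $\langle G_n^\ell,G_j^\ell\rangle=a_{j,n}^\ell$ for $j\le n$. Hence
$$V_N(\ell):=\frac{\|S_N\|_2^2}{N^2}=\frac1N+\frac2{N^2}\operatorname{Re}\sum_{1\le j<n\le N}a_{j,n}^\ell .$$
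Their main theorem [FN, Theorem 1.2] says that a realisation is ergodic if and only if $V_N(\ell)\to0$ for every $\ell$. For $a_n>0$ they reduce this to $\prod_{(1-\varepsilon)N\le k\le N}a_k\to0$ for every $\varepsilon$, and they characterise mixing. They also treat the case $\sum\mu_n<\infty$ [FN, Theorem 1.3]. All these criteria concern convergence in norm.

Pommerenke [P] proved exponential mixing when $\sup|a_n|<1$. Evdoridou, Fagella, Rippon and Stallard [EFRS] recently extended his estimate to non-uniform contraction. Shrinking targets are studied in [BEFRS]. When $\sup|a_n|<1$, A. Bennett [Be, Theorem B] gives an almost everywhere asymptotic for the number of visits to arcs, which implies a.e. equidistribution. For iterates of a single function there are finer limit theorems [NS, CFLQ, KT].

The general criterion of Davenport, Erdős and LeVeque [DEL] gives a.e. equidistribution when $\sum_NV_N(\ell)/N<\infty$ for all $\ell$. For $a_n=1-(\log n)^s/n$ this requires $s>1$. To my knowledge, no necessary and sufficient condition was known, nor whether ergodicity already suffices.

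### New results

For $z\in\mathbb C^N$ define
$$d_n(z)=z_{n-1}-\bar a_n^{\ell}z_n,\qquad H(z)=\sum_{n=2}^N|d_n(z)|\log\Big(1+\frac{|d_n(z)|}{\mu_n}\Big).$$
A term is $0$ if $d_n(z)=0$, and is $+\infty$ if $\mu_n=0\ne d_n(z)$. Put
$$I_N(\ell,\varepsilon)=\inf\Big\{H(z):\ z\in\overline{\mathbb D}^N,\ |z_1+\dots+z_N|\ge\varepsilon N\Big\}.$$
This quantity depends only on the derivatives.

**Theorem A.** *Let $(a_n)\subset\overline{\mathbb D}$ be arbitrary.*

1. *A realisation is ergodic if and only if $I_N(\ell,\varepsilon)\to\infty$ for all $\ell,\varepsilon$.*
2. *Every realisation is a.e. equidistributed if and only if*
$$\sum_{N}\frac{e^{-I_N(\ell,\varepsilon)}}N<\infty\quad\text{for all }\ell,\varepsilon. \tag{I}$$
*If (I) fails, there is a realisation by finite Blaschke products for which almost no orbit is equidistributed.*

Call the intervals $[i,i+1)$, $i\in\mathbb Z$, *cells*. Let $R_N(\varepsilon)$ be the least number of cells whose union contains $t_n$ for at least $\varepsilon N$ of the indices $1\le n\le N$. Consider the condition
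$$\sum_N\frac{e^{-R_N(\varepsilon)}}N<\infty\quad\text{for all }\varepsilon. \tag{R}$$

**Theorem B.**

1. *If (R) holds, every realisation is a.e. equidistributed.*
2. *Suppose that $|1-a_n|\le\Gamma(1-|a_n|)$ for all $n$ and some $\Gamma\ge1$, as happens when $a_n\ge0$. If (R) fails, then for every realisation almost no orbit is equidistributed.*
3. *If $(\mu_n)$ is non-increasing, (R) is equivalent to $\sum_Ne^{-\varepsilon N\mu_N}/N<\infty$ for all $\varepsilon$.*

For example, let $a_n>0$ be non-decreasing, with $a_n=1-(\log\log n)^s/n$ for large $n$. Any realisation is ergodic exactly when $s>0$, by [FN]. It is a.e. equidistributed exactly when $s>1$.

The next theorem shows that the quantifier "every realisation" in Theorem A is unavoidable. Unlike ergodicity, a.e. equidistribution is not always determined by the derivatives.

**Theorem C.** *There is a sequence $(a_n)\subset\mathbb D$ with two realisations by finite Blaschke products, such that every orbit of the first is equidistributed and almost no orbit of the second is.*

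We can also remove the hypothesis that the origin is fixed. Let $\omega_p$ be harmonic measure at $p\in\mathbb D$, and let $\omega_p=\delta_p$ if $p\in\mathbb T$.

**Corollary D.** *Let $f_n$ be arbitrary non-constant inner functions. Put $F_n=f_n\circ\dots\circ f_1$, $p_0=0$, $p_n=F_n(0)$ and*
$$\mu_n=1-\frac{|f_n'(p_{n-1})|(1-|p_{n-1}|^2)}{1-|p_n|^2}.$$
*Then (R) holds if and only if, for every sequence of arcs $J_n$,*
$$\frac1N\sum_{n=1}^N\big(\mathbf 1_{J_n}(F_n(\xi))-\omega_{p_n}(J_n)\big)\to0\quad\text{for a.e. }\xi .$$

**Corollary E.** *For any realisation of any $(a_n)$, the following hold.*

1. *If for each $\ell$ there is $p>0$ with $\sum_NV_N(\ell)^p/N<\infty$, the realisation is a.e. equidistributed. In particular, any rate $O((\log N)^{-s})$, $s>0$, in the Ferreira–Nicolau condition suffices.*
2. *These are equivalent: (a) the realisation is mixing; (b) every subsequence of $(G_n)$ is a.e. equidistributed; (c) $\sup_j|a_{j,j+h}|<1$ for some $h\ge1$.*

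**Methods.** The upper bounds use a reverse martingale decomposition in the manner of Gordin, together with the Bennett–Freedman exponential estimate. Reverse martingales were applied to iterates of one inner function in [CFLQ]. The minimax and change-of-measure arguments are standard techniques of large deviations [DZ]. Conditions (I) and (R) are in the spirit of Prokhorov's criterion for the strong law of large numbers.

## 2. Preliminaries

For $0<s\le1$ we have $H(sz)\le sH(z)$, so
$$I_N(\ell,s\varepsilon)\le s\,I_N(\ell,\varepsilon). \tag{1}$$

Given $c\in\mathbb C^N$, define $b_0=0$ and $b_n=\bar a_n^\ell b_{n-1}+c_n$. The map $c\mapsto b$ is a bijection of $\mathbb C^N$, and summation by parts gives
$$\sum_{n=1}^Nc_nz_n=\sum_{n=2}^Nb_{n-1}d_n(z)+b_Nz_N. \tag{2}$$
When all $c_n=1$ we write $B_n$ for $b_n$. Thus $B_n=\sum_{j=1}^n\bar a_{j,n}^\ell=\langle S_n,G_n^\ell\rangle$.

Put $\sigma_N=N^{-1}\max_{n\le N}\|S_n\|_2$. If $V_N(\ell)\to0$, then $\sigma_N\to0$. For $1\le i\le n\le N$,
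$$\Big|\sum_{j=i}^n\bar a_{j,n}^\ell\Big|=|\langle S_n-S_{i-1},G_n^\ell\rangle|\le2N\sigma_N. \tag{3}$$

**Lemma 1.**

(a) *Let $s_N\ge0$ and $|s_{N+1}-s_N|\le1$. If $\sum_{N:\,s_N\ge\varepsilon N}1/N<\infty$ for all $\varepsilon$, then $s_N/N\to0$.*

(b) *Let $X_n$ be measurable with $|X_n|\le1$. If $\sum_N\frac1N\,m(|\sum_{n\le N}X_n|\ge\varepsilon N)<\infty$ for all $\varepsilon$, then $\frac1N\sum_{n\le N}X_n\to0$ a.e.*

(c) *If $p_N\ge0$, $\sum p_N/N=\infty$ and $0<\eta<1$, there are integers $N_j$ with $2N_j\le\eta N_{j+1}$ and $\sum_jp_{N_j}=\infty$.*

*Proof.* (a) If $s_M\ge3\varepsilon M$, then $s_N\ge\varepsilon N$ for $M\le N\le(1+\varepsilon)M$. These $N$ contribute at least $\varepsilon/2$ to the series, so there are only finitely many such $M$.

(b) Apply Tonelli's theorem and (a), with $\varepsilon$ rational.

(c) In each block $[2^k,2^{k+1})$ choose an integer maximising $p_N$. The sum of these maxima diverges. Restrict $k$ to a suitable residue class modulo a large integer. ∎

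Write $\mathbb E$ for integration against $m$, and let $\mathcal F_n$ be the completed $\sigma$-algebra generated by $G_n$. Then $\mathcal F_0\supset\mathcal F_1\supset\cdots$. Let $L_n$ be the adjoint of the isometry $f\mapsto f\circ g_n$ of $L^2(m)$. Invariance of $m$ gives
$$\mathbb E[f(G_{n-1})\mid\mathcal F_n]=(L_nf)(G_n).$$
For $i\ge1$, computing Fourier coefficients gives
$$L_nz^i=\bar a_n^{\,i}z^i+\sum_{j=1}^{i-1}\gamma_{n,i,j}z^j,\qquad|\gamma_{n,i,j}|\le1-|a_n|^{2j}\le2j\mu_n. \tag{4}$$
Indeed, $\bar\gamma_{n,i,j}$ is the coefficient of $z^i$ in $g_n^j$. The bound comes from applying to $(g_n(z)/z)^j$ the classical inequality of Wiener: $|\hat f(k)|\le1-|f(0)|^2$ for $k\ge1$ and $f$ in the unit ball of $H^\infty$.

For a polynomial $P=\sum_{i\ge1}p_iz^i$ put
$$\|P\|_*=\sum_iw_i|p_i|,\qquad w_i=4^i\,i!.$$
Both $|P|$ and $|P'|$ are at most $\|P\|_*/4$ on $\overline{\mathbb D}$. Since $4jw_j\le w_{j+1}-w_j$, we have $\sum_{j<i}2jw_j\le w_i/2$. Hence (4) gives
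$$\|L_nz^i-\bar a_n^{\,i}z^i\|_*\le\tfrac12\mu_nw_i,\qquad\|L_nP\|_*\le(1-\tfrac12\mu_n)\|P\|_*. \tag{5}$$

**Lemma 2.** *The set of points with equidistributed orbit has measure $0$ or $1$.*

*Proof.* Suppose $\sum\mu_n=\infty$. By (5), $\mathbb E[G_0^i\mid\mathcal F_n]\to0$ in $L^\infty$ for each $i\ge1$. So the indicator of any set in $\bigcap_n\mathcal F_n$ is a.e. constant, which is Pommerenke's exactness theorem [P]. The set in question belongs to $\bigcap_n\mathcal F_n$.

Suppose $\sum\mu_n<\infty$, and fix $j$ with $\lim_n|a_{j,n}|>0$. The reverse martingale $\mathbb E[G_j\mid\mathcal F_n]=\bar a_{j,n}G_n$ converges a.e. Thus $G_n=(Y+o(1))\,a_{j,n}/|a_{j,n}|$ a.e., for some unimodular function $Y$. So for a.e. point, the orbit is equidistributed if and only if the sequence $(a_{j,n}/|a_{j,n}|)_n$ is. ∎

The second case also shows that ergodicity and a.e. equidistribution coincide when $\sum\mu_n<\infty$.

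## 3. Upper bounds valid for all realisations

Fix $\ell$ and let $C=2w_\ell$. Put $\phi(x)=e^x-1-x$, and recall that $\phi(x)/x^2$ is increasing on $\mathbb R$.

**Proposition 3.** *For every $c\in\mathbb C^N$, with $b$ as in (2),*
$$\log\mathbb E\exp\Big(\operatorname{Re}\sum_{n=1}^Nc_nG_n^\ell\Big)\le\sum_{n=2}^N\mu_n\phi(C|b_{n-1}|)+\phi(C|b_N|).$$

*Proof.* Let $P$ be a polynomial with $P(0)=0$, and let $D=P(G_{n-1})-(L_nP)(G_n)$. Then $\mathbb E[D\mid\mathcal F_n]=0$ and $|D|\le\|P\|_*$. Write $a_n=u|a_n|$ with $|u|=1$. Since $\mathbb E[G_{n-1}\mid\mathcal F_n]=\bar a_nG_n$,
$$\mathbb E\big[|G_{n-1}-\bar uG_n|^2\mid\mathcal F_n\big]=2\mu_n.$$
Conditional expectation minimises the conditional mean square error, so
$$\mathbb E\big[|D|^2\mid\mathcal F_n\big]\le\mathbb E\big[|P(G_{n-1})-P(\bar uG_n)|^2\mid\mathcal F_n\big]\le\mu_n\|P\|_*^2.$$
The monotonicity of $\phi(x)/x^2$ now gives
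$$\mathbb E[e^{\operatorname{Re}D}\mid\mathcal F_n]\le1+\mu_n\phi(\|P\|_*)\le\exp\big(\mu_n\phi(\|P\|_*)\big). \tag{6}$$
Similarly, $\mathbb E\,e^{\operatorname{Re}P(G_N)}\le\exp\phi(\|P\|_*)$, because $P(G_N)$ has mean zero.

Define $P_0=0$ and $P_n=L_nP_{n-1}+c_nz^\ell$. Then
$$\sum_{n=1}^Nc_nG_n^\ell=\sum_{n=2}^N\big(P_{n-1}(G_{n-1})-(L_nP_{n-1})(G_n)\big)+P_N(G_N).$$
Put $x_n=w_\ell|b_n|$ and $y_n=\|P_n-b_nz^\ell\|_*$, so that $\|P_n\|_*\le x_n+y_n$. For a non-negative sequence $v$ write
$$\Lambda(v)=\sum_{n=2}^N\mu_n\phi(v_{n-1})+\phi(v_N).$$
Conditioning successively on $\mathcal F_2,\dots,\mathcal F_N$ and using (6), we see that the left side of the proposition is at most $\Lambda(x+y)$.

We have $y_1=0$, and (5) gives $y_n\le(1-\frac{\mu_n}2)y_{n-1}+\frac{\mu_n}2x_{n-1}$. Since $\phi$ is convex and increasing on $[0,\infty)$,
$$\phi(2y_n)-\phi(2y_{n-1})+\tfrac12\mu_n\phi(2y_{n-1})\le\tfrac12\mu_n\phi(2x_{n-1}).$$
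Summing over $2\le n\le N$ gives $\Lambda(2y)\le\Lambda(2x)$. Therefore $\Lambda(x+y)\le\frac12\Lambda(2x)+\frac12\Lambda(2y)\le\Lambda(2x)$, which is the claim. ∎

**Proposition 4.** $m(|S_N|\ge\varepsilon N)\le4\exp\big(-I_N(\ell,\varepsilon/(4C))\big)$.

*Proof.* Let $X=(G_1^\ell,\dots,G_N^\ell)$. If $|S_N|\ge\varepsilon N$, then $X$ lies in one of the four compact convex sets
$$Z=\Big\{z\in\overline{\mathbb D}^N:\operatorname{Re}\Big(u\sum_nz_n\Big)\ge\varepsilon N/2\Big\},\qquad u^4=1.$$
For $b\in\mathbb C^{N-1}$ put
$$\Phi(b,z)=\sum_{n=2}^N\Big(\operatorname{Re}\big(b_{n-1}d_n(z)\big)-\mu_n\phi(C|b_{n-1}|)\Big).$$
By (2) and Proposition 3 with $b_N=0$, we have $\mathbb E\,e^{\Phi(b,X)}\le1$. Hence $m(X\in Z)\le\exp(-\min_{z\in Z}\Phi(b,z))$ for every $b$.

The function $\Phi$ is continuous, concave in $b$ and affine in $z$, and $Z$ is compact and convex. So the minimax theorem [S] allows us to exchange $\sup_b$ and $\min_z$:
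$$m(X\in Z)\le\exp\Big(-\inf_{z\in Z}\sup_b\Phi(b,z)\Big).$$
For $x\ge0$,
$$\sup_{y\ge0}(xy-\phi(y))=(1+x)\log(1+x)-x\ge\tfrac12x\log(1+x).$$
Apply this in each coordinate, with $x=|d_n(z)|/(C\mu_n)$. If $\mu_n=0$, that coordinate contributes $0$ or $+\infty$, in agreement with our convention. For $z\in Z$ we obtain
$$\sup_b\Phi(b,z)\ge\tfrac12H(z/C)\ge H(z/(2C))\ge I_N(\ell,\varepsilon/(4C)).\qquad∎$$

## 4. A matching lower bound, and proof of Theorem A

Let $\zeta_0,\zeta_1,\dots$ be independent random variables, with $\zeta_0$ of law $m$ and $\zeta_n$ of law $\omega_{a_n}$. Put $W_n=\zeta_0\zeta_1\cdots\zeta_n$, and denote probability by $\mathbf P$. Since $\int z^\ell\,d\omega_a=a^\ell$, the sequences $(W_n^\ell)$ and $(G_n^\ell)$ have the same covariances. We show that this random walk attains the bound of Proposition 4 up to constants, and then imitate it by Blaschke products.

**Proposition 5.** *Suppose $V_N(\ell)\to0$. For each $\varepsilon$ and all large $N$,*
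$$\mathbf P\Big(\Big|\sum_{n=1}^NW_n^\ell\Big|\ge\frac{\varepsilon N}{24}\Big)\ge\frac1{16}e^{-I_N(\ell,\varepsilon)}.$$

*Proof.* Put $X_n=W_n^\ell$ and $\alpha_n=\bar a_n^\ell$. The variable $W_N$ is uniform and independent of $\zeta_1,\dots,\zeta_N$, and $\zeta_n^\ell$ has law $\omega_{a_n^\ell}$. So $X_N,X_{N-1},\dots,X_1$ is a Markov chain with initial law $m$ and transitions $\Pi_n(x,\cdot)=\omega_{\alpha_nx}$. Bounding the Poisson kernel from below gives $\Pi_n(x,\cdot)\ge\frac12\mu_nm$.

Fix $z\in\overline{\mathbb D}^N$ with $|\sum z_n|\ge\varepsilon N$ and $H(z)<\infty$. (If there is none, then $I_N(\ell,\varepsilon)=\infty$ and (7) below is trivial.) We modify the chain so that its mean follows $z/6$.

*The modified chain.* For $|v|\le\frac12$, let $\nu_v$ be the probability measure with density $1+2\operatorname{Re}(\bar v\xi)$. Its mean is $v$, and $\nu_v\le2m$. Put $q_n=|d_n(z)|/2\in[0,1]$. If $q_n>0$ let
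$$v_n=\tfrac16\big(d_n(z)/q_n+\alpha_nz_n\big),$$
and otherwise let $v_n=0$. Then $|v_n|\le\frac12$. Let $\mathbf Q$ be the law of the chain with initial law $\nu_{z_N/6}$ and transitions
$$\Pi_n'(x,\cdot)=(1-q_n)\Pi_n(x,\cdot)+q_n\nu_{v_n}.$$
The mean of $\Pi_n'(x,\cdot)$ is $(1-q_n)\alpha_nx+q_nv_n$. Backward induction gives $\mathbb E_{\mathbf Q}X_n=z_n/6$.

*Variance.* For $j\le n$, the same formula for the mean gives
$$\operatorname{Cov}_{\mathbf Q}(X_j,X_n)=\bar a_{j,n}^\ell\,\operatorname{Var}_{\mathbf Q}(X_n)\prod_{j<k\le n}(1-q_k).$$
The product lies in $[0,1]$ and is non-decreasing in $j$. Abel summation and (3) therefore give $|\sum_{j\le n}\operatorname{Cov}_{\mathbf Q}(X_j,X_n)|\le2N\sigma_N$. Hence $\operatorname{Var}_{\mathbf Q}(\sum X_n)\le4N^2\sigma_N$. By Chebyshev's inequality, the event $A=\{|\sum X_n|\ge\varepsilon N/12\}$ satisfies $\mathbf Q(A)\ge\frac12$ for all large $N$, uniformly in $z$.

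*Entropy.* If $q_n>0$, then $\mu_n>0$ and $f=d\nu_{v_n}/d\Pi_n(x,\cdot)\le4/\mu_n$. The relative entropy of $\Pi_n'(x,\cdot)$ with respect to $\Pi_n(x,\cdot)$ is
$$(1-q_n)\int\log(1-q_n+q_nf)\,d\Pi_n(x,\cdot)+q_n\int\log(1-q_n+q_nf)\,d\nu_{v_n}.$$
The first term is non-positive by Jensen's inequality. The second is at most
$$q_n\log(1+4q_n/\mu_n)\le|d_n(z)|\log(1+|d_n(z)|/\mu_n).$$
The initial law contributes at most $\log2$. By the chain rule, $\operatorname{Ent}(\mathbf Q\mid\mathbf P)\le H(z)+\log2$.

The standard inequality $\mathbf Q(A)\log(1/\mathbf P(A))\le\operatorname{Ent}(\mathbf Q\mid\mathbf P)+\log2$ now gives $\mathbf P(A)\ge e^{-2H(z)}/16$. Optimising over $z$,
$$\mathbf P\Big(\Big|\sum X_n\Big|\ge\frac{\varepsilon N}{12}\Big)\ge\frac1{16}e^{-2I_N(\ell,\varepsilon)}. \tag{7}$$
Replace $\varepsilon$ by $\varepsilon/2$ and use (1). ∎

*Proof of Theorem A(1).* If $I_N(\ell,\varepsilon)\to\infty$ for all $\varepsilon$, Proposition 4 gives $S_N/N\to0$ in measure, so $V_N(\ell)\to0$. Conversely, if $V_N(\ell)\to0$, the probability in Proposition 5 tends to zero by Chebyshev's inequality, so $I_N(\ell,\varepsilon)\to\infty$. Now apply [FN, Theorem 1.2].

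*Proof of Theorem A(2).* Sufficiency of (I) follows from Proposition 4 and Lemma 1(b).

Suppose (I) fails for some $\ell,\varepsilon$. Let $h_n(w)=(a_n+w)/(1+\bar a_nw)$, with $h_n\equiv a_n$ if $|a_n|=1$. This map sends $m$ to $\omega_{a_n}$. For any positive integers $k_n$, the finite Blaschke products
$$g_n(z)=z\,h_n(z^{k_n})$$
form a realisation. By Lemma 2, it suffices to choose $(k_n)$ so that this realisation is not a.e. equidistributed. If $V_N(\ell)\not\to0$, any choice works. So assume $V_N(\ell)\to0$.

Put $\eta=\varepsilon/72$ and consider the open sets
$$O_N=\Big\{x\in\mathbb T^{\mathbb N}:\Big|\sum_{\eta N<n\le N}x_n^\ell\Big|>\eta N\Big\}.$$
An equidistributed sequence lies in only finitely many $O_N$. Proposition 5 gives $\sum_N\mathbf P(W\in O_N)/N=\infty$. Choose $N_j$ by Lemma 1(c).

The event $\{W\in O_N\}$ depends only on the $\zeta_n$ with $\eta N<n\le N$. So the events $\{W\in O_{N_j}\}$ are independent, and their probabilities have infinite sum. Split the indices $j$ into consecutive finite groups so that, for each group, the union $O$ of its sets $O_{N_j}$ satisfies $\mathbf P(W\in O)>\frac12$. Each such $O$ depends only on coordinates in an integer interval $(M,M']$, and these intervals can be taken disjoint.

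Fix a group. Since $G_M$ has law $m$, the law of $(G_M,\dots,G_{M'})$ depends only on $k_{M+1},\dots,k_{M'}$. We claim that these can be chosen to make this law arbitrarily close, in the weak topology, to the law of $(W_M,\dots,W_{M'})$.

Suppose $k_{M+1},\dots,k_{n-1}$ are fixed. The integer powers of $G_{n-1}$ are orthonormal, so $\mathbb E[\Psi G_{n-1}^{rk}]\to0$ as $k\to\infty$, for every bounded $\Psi$ and integer $r\ne0$. Thus, as $k_n\to\infty$,
$$(G_M,\dots,G_n)\longrightarrow(G_M,\dots,G_{n-1},G_{n-1}\zeta_n)\quad\text{in law},$$
where $\zeta_n$ is independent of the other variables. The limit law depends continuously on the law of $(G_M,\dots,G_{n-1})$. The claim follows by induction on $n$.

Since $O$ is open, we can therefore arrange that $m((G_n)\in O)>\frac12$. Do this for every group. Then, on a set of measure at least $\frac12$, the orbit lies in infinitely many $O_N$. ∎

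## 5. Proof of Theorem B

### Part 1

We prove the stronger statement that (R) implies
$$\frac1N\sum_{n=1}^Nu_nG_n^\ell\to0\ \text{ a.e., for every }\ell\text{ and every sequence }(u_n)\subset\overline{\mathbb D}. \tag{8}$$

Fix $\varepsilon$ and $N$, and let $R=R_N(\varepsilon)$. Rank the cells by the number of indices $n\le N$ for which they contain $t_n$, and discard the $R-1$ fullest. This removes fewer than $\varepsilon N$ indices. Let $E$ be the set of remaining indices. Each remaining cell accounts for at most $N/R$ of them.

Let $\tau=\varepsilon/(6C^2)$ and $\theta=\tau R/N$. Take $c_n=\theta uu_n\mathbf 1_E(n)$, where $u^4=1$. Since $|a_{j,n}|\le e^{-(t_n-t_j)}$,
$$|b_n|\le\theta\,\frac NR\Big(1+\sum_{i\ge0}e^{-i}\Big)\le3\tau.$$
Summing the inequalities $|b_n|\le(1-\mu_n)|b_{n-1}|+\theta$ gives
$$\sum_{n=2}^N\mu_n|b_{n-1}|+|b_N|\le\tau R.$$
As $\phi(x)\le x^2$ on $[0,1]$, the bound in Proposition 3 is at most $3C^2\tau^2R=\varepsilon\tau R/2$. Markov's inequality, applied for each of the four values of $u$, gives
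$$m\Big(\Big|\sum_{n\le N}u_nG_n^\ell\Big|\ge3\varepsilon N\Big)\le m\Big(\Big|\sum_{n\in E}u_nG_n^\ell\Big|\ge2\varepsilon N\Big)\le4e^{-\varepsilon\tau R/2}.$$

For any integer $k\ge1$, keeping the fullest $\lceil R/k\rceil$ cells shows that $R_N(\varepsilon/k)\le R/k+1$. With $k\ge2/(\varepsilon\tau)$, the last bound is at most $4e^{1-R_N(\varepsilon/k)}$. Now (8) follows from (R) and Lemma 1(b).

### Part 2

Suppose that (R) fails for some $\varepsilon$, and that some realisation is a.e. equidistributed. By Lemma 2, it suffices to reach a contradiction. Take $\ell=1$. The realisation is ergodic, so $\sigma_N\to0$, and $B_N=o(N)$ by (3).

*Step 1: $t_{2N}-t_N\to\infty$.* Let $J\subset[N,2N]$ be an interval of indices on which $t_n$ varies by at most $1/(2\Gamma)$. For $j\le n$ in $J$,
$$|1-a_{j,n}|\le\sum_{j<k\le n}|1-a_k|\le\tfrac12.$$
Hence $|J|^2/2\le\|\sum_{n\in J}G_n\|_2^2\le(4N\sigma_{2N})^2$, so $|J|=o(N)$ uniformly. Since $[N,2N]$ is covered by at most $2\Gamma(t_{2N}-t_N)+1$ such intervals, the claim follows.

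Put
$$\eta=\frac{\varepsilon}{100(1+\Gamma)},\qquad A_N=\Big\{\Big|\sum_{\eta N<n\le N}G_n\Big|>\eta N\Big\}.$$
In Steps 2–4 we show that, for all large $N$,
$$m(A_N\cap\Omega)\ge\eta^2e^{-R_N(\varepsilon)}m(\Omega)\qquad\text{for every }\Omega\in\mathcal F_{2N}. \tag{9}$$

*Step 2: a set of times.* Let $U$ be a union of $R=R_N(\varepsilon)$ cells as in the definition of $R_N(\varepsilon)$. Put
$$z_n=\max\{0,1-\operatorname{dist}(t_n,U)\},\qquad K=\{2\le k\le N:z_{k-1}+z_k>0\}.$$
For $k\in K$, the interval $[t_{k-1},t_k]$ lies in the $2$-neighbourhood of $U$. Hence $\sum_{k\in K}\mu_k\le5R$. Also $|d_k(z)|\le(1+\Gamma)\mu_k$ for $k\in K$, and $d_k(z)=0$ otherwise. So (2) gives
$$\varepsilon N\le\sum_{n=1}^Nz_n\le(1+\Gamma)\sum_{k\in K}\mu_k|B_{k-1}|+|B_N|. \tag{10}$$

*Step 3: a Riesz product.* Let $D_k=G_{k-1}-\bar a_kG_k$. By (4),
$$\mathbb E[D_k\mid\mathcal F_k]=0,\qquad\mathbb E[|D_k|^2\mid\mathcal F_k]=1-|a_k|^2,\qquad\mathbb E[D_k^2\mid\mathcal F_k]=\gamma_kG_k, \tag{11}$$
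where $\gamma_k=\gamma_{k,2,1}$ satisfies $|\gamma_k|\le1-|a_k|^2$.

Write $B_{k-1}=e_k|B_{k-1}|$ with $|e_k|=1$, and put
$$\delta_k=\operatorname{Re}(e_kD_k),\qquad\beta_k=\tfrac18\mathbf 1_K(k),\qquad\rho=\prod_{k=2}^{2N}(1+\beta_k\delta_k).$$
Since $|\delta_k|\le2$, we have $\rho>0$. Successive conditioning gives
$$\mathbb E[\rho\mid\mathcal F_{2N}]=1,\qquad\mathbb E[\rho^2\mid\mathcal F_{2N}]\le\prod_{k\in K}(1+\mu_k/32)\le e^R.$$
Assume $m(\Omega)>0$, and let $\mathbf Q$ be the probability measure with density $\rho\mathbf 1_\Omega/m(\Omega)$. For $2\le k\le2N$ and bounded $\mathcal F_{k-1}$-measurable $f$,
$$\mathbb E_{\mathbf Q}f=\mathbb E_{\mathbf Q}\,\mathbb E[f(1+\beta_k\delta_k)\mid\mathcal F_k]. \tag{12}$$
This holds because the factors of $\rho$ with index below $k$ integrate out, while those with index above $k$, and $\mathbf 1_\Omega$, are $\mathcal F_k$-measurable.

*Step 4: the drift under $\mathbf Q$.* Take $f=G_{k-1}$ in (12). By (11),
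$$|\mathbb E_{\mathbf Q}G_{k-1}|\le(1-\mu_k)|\mathbb E_{\mathbf Q}G_k|+\mu_k/4.$$
Iterating from $k=2N$ and using Step 1, we get, for large $N$ and all $1\le k\le N$,
$$|\mathbb E_{\mathbf Q}G_k|\le\tfrac14+e^{-(t_{2N}-t_N)}\le\tfrac12.$$
Next take $f=\delta_k$ with $2\le k\le N$. Since $\delta_k^2=\frac12|D_k|^2+\frac12\operatorname{Re}(e_k^2D_k^2)$, (11) gives
$$\mathbb E_{\mathbf Q}\delta_k\ge\tfrac12\beta_k(1-|a_k|^2)(1-|\mathbb E_{\mathbf Q}G_k|)\ge\beta_k\mu_k/4.$$
By (2), $\operatorname{Re}S_N=\sum_{k=2}^N|B_{k-1}|\delta_k+\operatorname{Re}(B_NG_N)$. Together with (10), this yields
$$\mathbb E_{\mathbf Q}\operatorname{Re}S_N\ge\frac{\varepsilon N-|B_N|}{32(1+\Gamma)}-|B_N|\ge3\eta N$$
for large $N$. Hence $\mathbb E_{\mathbf Q}|\sum_{\eta N<n\le N}G_n|\ge2\eta N$. This sum is bounded by $N$ in modulus, so $\mathbf Q(A_N)\ge\eta$. By the Cauchy–Schwarz inequality,
$$\eta^2\le\mathbf Q(A_N)^2\le e^R\,m(A_N\cap\Omega)/m(\Omega).$$
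This proves (9).

*Step 5: conclusion.* Apply Lemma 1(c) to $p_N=\eta^2e^{-R_N(\varepsilon)}$. For $i>j$ we have $A_{N_i}\in\mathcal F_{2N_j}$. So, for large $j$, repeated use of (9) gives
$$m\Big(\bigcap_{i=j}^{j'}A_{N_i}^c\Big)\le\prod_{i=j}^{j'}(1-p_{N_i})\to0\qquad(j'\to\infty).$$
Almost every point therefore lies in infinitely many $A_N$. This contradicts a.e. equidistribution.

### Part 3

If $(\mu_n)$ is non-increasing, a cell contains $t_n$ for at most $2/\mu_N$ indices $n\le N$. Also, $t_n$ varies by at most $\varepsilon N\mu_N$ for $N\le n\le(1+\varepsilon)N$. Thus
$$R_N(\varepsilon)\ge\varepsilon N\mu_N/2,\qquad R_{2N}(\varepsilon/2)\le\varepsilon N\mu_N+2.$$
These two inequalities give the equivalence. ∎

## 6. Proof of Theorem C

We twist the example of [FN, Proposition 6.1] by slow rotations. Let
$$r_n=\frac n{n+1},\qquad\psi_n(z)=z\,\frac{z+r_n}{1+r_nz},\qquad\lambda_n=\exp\big(i\log n\sqrt{\log\log n}\big)\quad(n\ge3),$$
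and let $\lambda_0=\lambda_1=\lambda_2=1$. Put $g_n(z)=\lambda_n\psi_n(\bar\lambda_{n-1}z)$. Then $a_n=r_n\lambda_n\bar\lambda_{n-1}$ and $\mu_n=1/(n+1)$. Moreover $G_n=\lambda_nY_n$, where $Y_n=\psi_n\circ\dots\circ\psi_1$.

Fejér's theorem [KN, Chapter 1, §2] says that $f(n)$ is equidistributed modulo $1$ if $f'(x)\to0$ monotonically for large $x$ and $x|f'(x)|\to\infty$. So $(\lambda_n)$ is equidistributed.

*Every orbit of this realisation is equidistributed.* For $z\in\mathbb T\setminus\{-1\}$ we have $|1+z|\le2|1+r_nz|$, and therefore
$$|\psi_n(z)-z|=\frac{\mu_n|z-1|}{|1+r_nz|}\le\frac{4\mu_n}{|1+z|}. \tag{13}$$
Fix $\xi\in\mathbb T$ and $0<\eta<1$, and write $Y_n=Y_n(\xi)$. Split the indices in $(\eta N,N]$ into $O_\eta(1)$ intervals, on each of which $t_n$ varies by at most $\eta^2/16$.

In one such interval, let $j$ be the first index with $|1+Y_j|>\eta$, if there is one. At earlier indices, or throughout if there is no such $j$, $Y_n$ is within $\eta$ of $-1$. For $n\ge j$ in the interval, induction using (13) gives
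$$|Y_n-Y_j|\le8(t_n-t_j)/\eta\le\eta/2.$$

Thus $(\eta N,N]$ splits into $O_\eta(1)$ intervals, on each of which $Y_n$ is within $\eta$ of a unimodular constant. The sum of $\lambda_n^\ell$ over a subinterval of $[1,N]$ is $o(N)$, uniformly in the subinterval. Hence $\limsup_N|S_N(\xi)|/N\le(\ell+1)\eta$. Let $\eta\to0$.

*Condition (I) fails.* Take $\ell=1$ and $z_n=n/N$, and put $T=\sqrt{\log\log N}$. Uniformly for $n\le N$ we have $n|1-a_n|=O(T)$. So $|d_n(z)|=O(T/N)$ and $|d_n(z)|/\mu_n=O(T)$. It follows that
$$I_N(1,\tfrac12)\le H(z)=O(T\log T)=o(\log\log N).$$
The terms of the series in (I) eventually exceed $1/(N\log N)$, so it diverges. Theorem A supplies the second realisation. ∎

## 7. Proofs of the corollaries

*Proof of Corollary D.* Let $M_0$ be the identity. Choose automorphisms $M_n$ of $\mathbb D$ inductively, with $M_n(0)=p_n$, so that $g_n=M_n^{-1}\circ f_n\circ M_{n-1}$ satisfies $g_n'(0)\ge0$. Then $g_n(0)=0$, $g_n'(0)=1-\mu_n$ and $F_n=M_n\circ G_n$.

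The map $M_n$ permutes the arcs and sends $m$ to $\omega_{p_n}$. So the stated property is equivalent to
$$\frac1N\sum_{n\le N}\big(\mathbf 1_{J_n}(G_n)-m(J_n)\big)\to0\ \text{ a.e., for every sequence of arcs }J_n. \tag{14}$$
Taking constant sequences of arcs with rational arguments at the endpoints, (14) implies a.e. equidistribution. It then implies (R), by Theorem B(2).

Conversely, assume (R) and fix $\eta>0$. By rounding endpoints to a fine grid, we find a finite set of real trigonometric polynomials such that every arc $J$ admits two members with $f^-\le\mathbf 1_J\le f^+$ and $\int(f^+-f^-)\,dm<\eta$. Choose such $f_n^\pm$ for $J_n$. Applying (8) and its complex conjugate to the finitely many frequencies involved gives
$$\frac1N\sum_{n\le N}\Big(f_n^\pm(G_n)-\int f_n^\pm\,dm\Big)\to0\quad\text{a.e.}$$
Letting $\eta\to0$ along a sequence proves (14). ∎

*Proof of Corollary E(1).* Lemma 1(a), with $s_N=\|S_N\|_2$, gives $V_N:=V_N(\ell)\to0$. Since $B_n=\bar a_n^\ell B_{n-1}+1$,
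$$\|S_n\|_2^2-\|S_{n-1}\|_2^2=1+2\operatorname{Re}(\bar a_n^\ell B_{n-1})=|B_n|^2-|a_n|^{2\ell}|B_{n-1}|^2.$$
Summing over $n$ and using $1-|a_n|^{2\ell}\ge\mu_n$, we get
$$\sum_{n=2}^N\mu_n|B_{n-1}|^2+|B_N|^2\le N^2V_N.$$

Let $\kappa=\varepsilon/(Cp)$. By (3), $\max_{n\le N}|B_n|\le\kappa N$ for large $N$. We may assume $V_N>0$. Apply Proposition 3 with $c_n=u\theta$, where $u^4=1$ and $\theta=\log(1/V_N)/(C\kappa N)$. By the monotonicity of $\phi(x)/x^2$, its right side is at most $\kappa^{-2}V_N\,\phi(C\theta\kappa N)\le\kappa^{-2}$. Hence
$$m(|S_N|\ge2\varepsilon N)\le4\exp(\kappa^{-2}-\theta\varepsilon N)=4e^{1/\kappa^2}V_N^p.$$
Lemma 1(b) completes the proof. ∎

*Proof of Corollary E(2).* Assume (c), and let $r<1$ be the supremum. A subsequence $(G_{n_k})$ is the sequence of compositions of a realisation of $\tilde a_k=a_{n_{k-1},n_k}$, where $n_0=0$. For this sequence,
$$\tilde t_{k+h}-\tilde t_k\ge1-|\tilde a_{k,k+h}|\ge1-r.$$
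So each cell contains $\tilde t_k$ for boundedly many $k$, and (R) holds. Theorem B(1) gives (b). Clearly (b) implies (a).

If (c) fails, there are intervals $[j,j+h]$, with both $j$ and $h$ arbitrarily large, such that $|a_{j,j+h}|\ge\frac12$. Such an interval contains a set $E$ of at least $h/6$ indices $n$ for which the arguments of $a_{j,n}$ lie in one arc of length $\pi/3$. For $n\le n'$ in $E$ we have $\operatorname{Re}a_{n,n'}\ge\frac14$, so $\|\sum_{n\in E}G_n\|_2\ge|E|/2$.

Choose such sets $E_1,E_2,\dots$, each to the right of the previous one, with $|E_i|\ge\sum_{k<i}|E_k|$. Their union indexes a subsequence that is not ergodic. So (a) fails. ∎
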